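\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LR}{\mathrm L(\R)}
\newcommand{\rL}{\mathrm L}
\newcommand{\AD}{\mathbf{AD}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\res}{{\restriction}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the projective chromatic numbers of Borel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

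\begin{abstract}
Let $\chi_n(\sG)$ be the least number of colours in a $\bD^1_n$ colouring of a graph $\sG$. Assuming determinacy in $\LR$, we determine all possible sequences $\chi_1(\sG),\chi_2(\sG),\dots$ of countable values for Borel graphs $\sG$. Apart from the constant sequences $1$ and $2$, they are exactly the non-increasing sequences in $\{3,4,\dots,\aleph_0\}$. In particular, for every $n$ there is a locally countable Borel graph with a $\bD^1_{n+1}$ colouring in three colours and no finite $\bD^1_n$ colouring.

We also prove that in $\LR$ finite colourability of Borel graphs is a complete $\bS^2_1$ property. Hence the Borel graphs of infinite chromatic number have no countable, or even projective, basis in that model, although arbitrary colourings and homomorphisms are allowed.

The proofs extract Skolem functions from finite colourings. At the even projective levels this is done in a Solovay model.
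\end{abstract}

\section*{Introduction}

Kechris, Solecki, and Todor\v cevi\'c~\cite{kst} showed that a Borel graph may need more colours when the colour classes are required to be Borel. The whole projective hierarchy lies between Borel colourings and arbitrary ones. How can the chromatic number of a fixed Borel graph change along this hierarchy?

We begin with the definitions. A \emph{graph} on a Polish space is a symmetric irreflexive relation on it. It is \emph{locally countable} if each vertex has only countably many neighbours. For $k\le\aleph_0$, a \emph{$k$-colouring} is a map from the vertices to $k$ which gives different values to adjacent vertices; it is \emph{finite} if $k<\aleph_0$. A \emph{homomorphism} is a map which sends edges to edges.

For $n\ge1$ let $\chi_n(\sG)$ be the least $k\le\aleph_0$ such that $\sG$ has a $k$-colouring with $\bD^1_n$ classes. If there is no such $k$, we say that $\chi_n(\sG)$ is uncountable. The number $\chi_\infty(\sG)$ is defined in the same way from the colourings which belong to $\LR$. Thus $\chi_1$ is the Borel chromatic number, and
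\[
\chi_1(\sG)\ge\chi_2(\sG)\ge\dots\ge\chi_\infty(\sG).
\]
Two dichotomy theorems restrict this sequence.

\begin{theorem}[\cite{kst}, \cite{cmsv}]\label{known}
There are Borel graphs $\mathbb G_0$ and $\mathbb L_0$, the first without a Baire measurable $\aleph_0$-colouring and the second without a Baire measurable $2$-colouring, such that for every Borel graph $\sG$:
\begin{enumerate}
\item[\rm(I)] if $\chi_1(\sG)$ is uncountable, there is a continuous homomorphism of $\mathbb G_0$ into $\sG$;
\item[\rm(II)] if $\chi_1(\sG)>2$, there is a continuous homomorphism of $\mathbb L_0$ into $\sG$.
\end{enumerate}
\end{theorem}

So if all sets of reals in $\LR$ have the Baire property, then neither countable colourability nor $2$-colourability depends on the level of definability.

The intermediate values behave differently. Todor\v cevi\'c and Vidny\'anszky \cite{tv} proved that finite Borel colourability is a complete $\bS^1_2$ property, so that it has no dichotomy of this kind. Their examples, combined with Kond\^o's uniformization theorem, give a Borel graph with $\chi_1=\aleph_0$ and $\chi_2=3$. The higher levels were taken up by Rettich and Serafin~\cite{rs}. They proved, among other things, that if the reals have a $\bD^1_2$ wellordering, then $\chi_2$ equals the ordinary chromatic number for every locally countable Borel graph.

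These results leave open whether, under determinacy, the chromatic number of a Borel graph can ever drop after the second level. We show that Theorem~\ref{known} accounts for all the restrictions there are.

\begin{theorem}\label{main}
Assume $\ZFC+\AD^{\LR}$. Let $k_1\ge k_2\ge\dots\ge k_\infty$ be nonzero cardinals $\le\aleph_0$. There is a Borel graph $\sG$ with $\chi_n(\sG)=k_n$ for all $n$ and $\chi_\infty(\sG)=k_\infty$ if and only if the sequence is constant or $k_\infty\ge3$. The graph can be chosen locally countable.
\end{theorem}

The essential case is a single drop of the largest possible size.

\begin{theorem}\label{gap}
Assume $\ZFC+\AD^{\LR}$. For every $n\ge1$ there is a locally countable arithmetical graph which has a $\Delta^1_{n+1}$ colouring in three colours but no finite $\bD^1_n$ colouring.
\end{theorem}

One might hope to recover a dichotomy for infinite chromatic number by admitting all definable colourings at once. (For subgraphs of the shift graph, the passage to projective colourings is brought up at the end of \cite{tv}.) For Borel graphs in general, our second main result rules this out. Recall that a set of reals is $\bS^2_1$ if it has the form $\{p:\exists X\,\varphi(p,X)\}$, where $X$ ranges over sets of reals and $\varphi$ is an analytical formula with real parameters and a predicate for $X$.

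\begin{theorem}\label{complete}
Assume $\ZF+\DC+\AD+\mathrm V=\LR$. For every $\bS^2_1$ set $A$ there is a Borel family of locally countable graphs, indexed by reals $p$, whose $p$-th member is $3$-colourable if $p\in A$ and has chromatic number $\aleph_0$ if $p\notin A$.
\end{theorem}

Thus in $\LR$ finite colourability of Borel graphs is a complete $\bS^2_1$ property, and so is $k$-colourability for each finite $k\ge3$.

\begin{corollary}\label{basis}
Under the same hypothesis, let $\mathcal B$ be a family of Borel graphs without finite colourings, given by a $\bS^2_1$ set of Borel codes (for instance, a countable family). Then there is a locally countable Borel graph of chromatic number $\aleph_0$ into which no member of $\mathcal B$ has a homomorphism.
\end{corollary}

Regularity properties alone do not suffice for Theorem~\ref{gap}.

\begin{theorem}\label{solo}
In the Solovay model over $\rL$, let $\sG$ be a locally countable Borel graph and let $k$ be finite. If $\sG$ has a real-ordinal definable $k$-colouring, then it has a $\bD^1_2$ $k$-colouring.
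\end{theorem}

We leave two questions unanswered.

\emph{Problem 1.} Can the graphs in Theorem~\ref{gap} be made locally finite?

\emph{Problem 2.} Does projective determinacy suffice for Theorem~\ref{gap}?

\medskip

Section~\ref{s1} collects known facts on determinacy and Solovay models. In Section~\ref{s2} we attach to a formula an analytic relation $\sH$, whose vertices are three-valued tests of would-be Skolem functions, and a locally countable Borel graph $\sG$, whose vertices are two-sided sequences of tests. The passage from $\sH$ to $\sG$ resembles the homomorphism graphs of \cite{hom}, but we analyse it by category rather than by games. Section~\ref{s3} shows that, under $\AD$, the graph $\sG$ is finitely colourable exactly when Skolem functions exist. This gives Theorem~\ref{complete}.

The argument needs an auxiliary fact, Proposition~\ref{ultra}, which produces an ultrafilter from a finite colouring. For three colours this is essentially L\"auchli's theorem~\cite{lau}, and Bodor~\cite{bod} treats up to five colours; see also \cite[Problem 5.1]{tar}. We have no published reference for an arbitrary number of colours, so Sections~\ref{s4} and~\ref{s5} contain a proof. We claim no originality for its analytic scheme, which uses circle-valued step functions, weighted noise along a chain of partitions, and a theorem of Austin~\cite{aus}. As we recall it, this is the scheme of the NP-hardness proof for approximate colouring in \cite{oai}. No result of that paper is used. The comparison of bounded lists along chains is in the spirit of Barto and Kozik~\cite{bk}.

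Section~\ref{s6} locates the exact projective levels. The extraction of Skolem functions raises complexity, so it cannot simply be applied to a given $\bD^1_n$ colouring. Instead we transfer the colouring to a $\Sigma^1_n$-correct model in which the Skolem functions do not exist. For odd $n$ this is a minimal countable model of a fragment of $\AD$. For even $n$ it is a Solovay model over $\rL[T,z]$, where $T$ is the tree of a scale.

\subsubsection*{Notation}

\emph{Reals} are elements of $\cN=\omega^\omega$. Finite and countable sequences of reals are identified with reals in a recursive way. Boldface pointclasses admit real parameters; lightface ones do not. We also speak of colourings of symmetric relations with loops: such a relation has no colouring.

A transitive model is \emph{$\Sigma^1_n$-correct} if all $\Sigma^1_j$ formulas, $j\le n$, with parameters in the model are absolute for it.

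Unless otherwise stated, we work in $\ZF+\DC$. Note that $\ZFC+\AD^{\LR}$ implies that $\LR$ satisfies $\ZF+\DC+\AD$.

\section{Determinacy and Solovay models}\label{s1}

This section reviews the set theoretic results which we use.

\subsection{Consequences of determinacy}

\begin{proposition}\label{ad}
Assume $\AD$.
\begin{enumerate}
\item\label{ad1} Every subset of a Polish space has the Baire property. In particular, every ultrafilter on $\omega$ is principal.
\item\label{ad2} Every map from the Turing degrees to a finite set is constant on a cone.
\item\label{ad3} If $A$ is a set of ordinals, then $\omega_1$ is an inaccessible limit of inaccessible cardinals in $\rL[A]$.
\item\label{ad4} For even $n\ge2$, every $\Sigma^1_n$ relation has a $\Sigma^1_n$ uniformization.
\item\label{ad5} For odd $n$, every $\Delta^1_n$ set $P\subseteq\cN^2$ whose vertical sections are all non-meagre contains the graph of a total $\Delta^1_n$ function.
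\item\label{ad6} Suppose also that $\mathrm V=\LR$. If $\exists X\,\varphi(p,X)$ holds, with $\varphi$ analytical in $X$, then it has a witness $X$ such that every relation projective in $X$ can be uniformized.
\end{enumerate}
\end{proposition}

Items \ref{ad1}, \ref{ad2}, and \ref{ad4} are classical; see \cite{mos}. Item~\ref{ad3} follows from the measurability of $\omega_1$. Item~\ref{ad5} combines Kechris' theorem~\cite{k73} that a non-meagre $\Pi^1_n(x)$ set has a $\Delta^1_n(x)$ element with the $\Delta$-uniformization criterion \cite[4D.4]{mos}. For item~\ref{ad6}, Solovay's basis theorem gives a $\bD^2_1$ witness (see \cite{kw}). The relations projective in it are again $\bD^2_1$, and they have scales by Martin and Steel~\cite{ms}.

\subsection{Correct inner models}

For even $n\ge2$, let $C_n(x)$ denote the largest countable $\Sigma^1_n(x)$ set of reals. Under $\AD$ this set exists, and the relation $y\in C_n(x)$ is $\Sigma^1_n$; see~\cite{k75}. We use the theorem of Harrington and Kechris~\cite{hk} in its relativized form.

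\begin{proposition}\label{hk}
Assume $\AD$, and let $n\ge2$ be even. There is a tree $T$ on $\omega\times\mathrm{Ord}$ (the tree of a $\Pi^1_{n-1}$ scale) which projects onto a universal $\Pi^1_{n-1}$ set, such that
\[
\cN\cap\rL[T,x]=C_n(x)\quad\text{for every real }x.
\]
\end{proposition}

\begin{lemma}\label{correct}
Every inner model $M$ which contains this tree $T$ is $\Sigma^1_n$-correct.
\end{lemma}

\begin{proof}
Let $x\in M$. A nonempty $\Pi^1_{n-1}(x)$ set is the projection of a tree in $M$, obtained from $T$ and $x$. By the absoluteness of wellfoundedness the set has an element in $M$. Thus every true $\Sigma^1_j$ statement about $x$, $j\le n$, has a true witness in $M$. Absoluteness follows by induction on~$j$.
\end{proof}

\subsection{The Levy collapse}

\begin{proposition}[Solovay \cite{sol}]\label{sol}
Let $N$ be a transitive model of $\ZFC$, let $\kappa$ be inaccessible in $N$, and let $g$ be $\mathrm{Col}(\omega,{<}\kappa)$-generic over $N$.
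\begin{enumerate}
\item For every real $a\in N[g]$, the model $N[g]$ is a $\mathrm{Col}(\omega,{<}\kappa)$-generic extension of $N[a]$. This forcing is homogeneous, so every real which is ordinal definable from $a$ in $N[g]$ belongs to $N[a]$.
\item The class $W$ of sets which are hereditarily real-ordinal definable in $N[g]$ satisfies $\ZF+\DC+{}$``all sets of reals have the Baire property''.
\end{enumerate}
\end{proposition}

The \emph{Solovay model over $\rL$} is $N[g]$ for $N=\rL$.

\section{Graphs associated with formulas}\label{s2}

\subsection{The coding}

A \emph{Skolem formula} is a formula $\Phi(p,X)$ of the form
\[
\forall x_0\,\exists y_0\dots\forall x_m\,\exists y_m\,\forall l\;
\mu\bigl(p\res l,\ \vec x\res l,\ \vec y\res l,\ X(x_0),\dots,X(x_m)\bigr).
\]
Here $p,x_i,y_i$ range over $\cN$, $l$ ranges over $\omega$, the relation $\mu$ is recursive, and $X(x)\in\{0,1\}$ is the truth value of $x\in X$. The predicate $X$ is applied only to universally quantified variables. A \emph{solution of $\Phi$ at $p$} consists of a set $X\subseteq\cN$ and functions $f_i:\cN^{i+1}\to\cN$, $i\le m$, such that $\mu$ holds for all $\vec x$ and $l$ when $y_i=f_i(x_0,\dots,x_i)$.

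Fix $\Phi$. A \emph{place} is either a real $x$ or a tuple $(x_0,\dots,x_i,l)$ with $i\le m$ and $l\in\omega$; the different kinds of places are kept disjoint. Let $\Omega$ be the set of all maps from places to $\omega$. Every $e\in\Omega$ defines a candidate for a solution:
\[
X=\{x:e(x)\ne0\},\qquad f_i(x_0,\dots,x_i)(l)=e(x_0,\dots,x_i,l).
\]
Let $D_p(\vec x,l)$ be the set of those $e$ whose candidate satisfies $\mu$ for the given $\vec x$ and $l$. Then $\Phi$ has a solution at $p$ iff the sets $D_p(\vec x,l)$ have a common point.

Call a subset of $\Omega$, or a function on $\Omega$, \emph{finitary} if it depends on the values of $e$ at finitely many places only. The sets $D_p(\vec x,l)$ are finitary. A finitary function $\Omega\to3$ is described by a list of $r$ places and a map $\omega^r\to3$, hence by a real. Fix a recursive coding in which every real $v$ describes such a function $a_v$, and every such function is described. Similarly, let every real $w$ describe a finite list of pairs $(\vec x,l)$, all such lists being described, and let $D_p(w)$ be the intersection of the corresponding sets $D_p(\vec x,l)$. Put
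\begin{align*}
E_p(v,v',w)&\iff a_v(e)\ne a_{v'}(e)\text{ for all }e\in D_p(w),\\
v\mathrel{\sH_p}v'&\iff\exists w\;E_p(v,v',w).
\end{align*}
Only finitely many places are involved in $E_p(v,v',w)$. The quantifier over $e$ therefore amounts to a quantifier over finite tuples of integers which agree on equal places. So $E_p(v,v',w)$ is an arithmetical relation of $p,v,v',w$. The relation $\sH_p$ is symmetric and analytic; it may have loops.

\subsection{Localization}

For $\xi\in\cN^\Z$ and $j\in\Z$, let $\xi^{[j]}$ be the shifted sequence $i\mapsto\xi(i+j)$. Define a graph $\sG_p$ on $\cN^\Z$ as follows: $\xi\mathrel{\sG_p}\eta$ iff $\xi\ne\eta$ and there are $i,j\in\Z$ with
\[
\eta=\xi^{[j]}\quad\text{and}\quad E_p\bigl(\xi(0),\eta(0),\xi(i)\bigr).
\]
This relation is symmetric, because $\xi$ and $\xi^{[j]}$ have the same range. It is locally countable, and it is arithmetical uniformly in $p$. The map $\xi\mapsto\xi(0)$ is a homomorphism of $\sG_p$ into $\sH_p$.

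Colourings can also be moved in the other direction, on one countable set at a time. Assume $\AD$, and let $c$ be a finite colouring of $\sG_p$. For a countably infinite set $\sigma\subseteq\cN$, give $\sigma^\Z$ the product of the discrete topologies. For $v\in\sigma$ let
\[
c_\sigma(v)=\text{the least $\gamma$ such that }\{\xi\in\sigma^\Z:\xi(0)=v,\ c(\xi)=\gamma\}\text{ is non-meagre}.
\]

\begin{lemma}\label{local}
If $v,v',w\in\sigma$ and $E_p(v,v',w)$, then $c_\sigma(v)\ne c_\sigma(v')$.
\end{lemma}

\begin{proof}
Suppose both values are $\gamma$. By the Baire property there are finite partial functions $u,u'$ from $\Z$ to $\sigma$, with $u(0)=v$ and $u'(0)=v'$, such that $c=\gamma$ on comeagre subsets of the basic open sets $[u]$ and $[u']$. Choose a large $j$, and then a much larger $i$. The conditions $\xi\in[u]$, $\xi^{[j]}\in[u']$, and $\xi(i)=w$ concern disjoint sets of coordinates, so they define a nonempty open set. The shift is a homeomorphism, and the set $\{\xi:\xi=\xi^{[j]}\}$ is nowhere dense. Hence the open set contains some $\xi\ne\xi^{[j]}$ with $c(\xi)=c(\xi^{[j]})=\gamma$. But $\xi\mathrel{\sG_p}\xi^{[j]}$, a contradiction.
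\end{proof}

\subsection{Products with complete graphs}

Let $\sK_k$ be the complete graph on $k\le\aleph_0$ vertices. In the product $\sG\times\sK_k$, the pairs $(x,i)$ and $(x',i')$ are adjacent iff $x\mathrel\sG x'$ and $i\ne i'$. Both projections are homomorphisms. The product is Borel and locally countable whenever $\sG$ is. The next observation is standard.

\begin{lemma}\label{product}
If $j<k$ and $\sG\times\sK_k$ has a $j$-colouring, then so does $\sG$. The same is true for $\bD^1_n$ colourings.
\end{lemma}

\begin{proof}
Give $x$ the least colour which occurs twice among $(x,0),\dots,(x,j)$. If adjacent vertices $x,x'$ received the same colour, this colour would occur at $(x,i)$ and at $(x',i')$ for some $i\ne i'$, which is impossible. The new classes are finite Boolean combinations of sections of the old ones.
\end{proof}

\section{The reduction}\label{s3}

\subsection{Colourings and solutions}

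The following theorem underlies Theorems \ref{main}, \ref{gap}, and~\ref{complete}.

\begin{theorem}\label{red}
Let $\Phi$ be a Skolem formula and $p$ a real.
\begin{enumerate}
\item[\rm(i)] If $e\in\Omega$ defines a solution of $\Phi$ at $p$, then $\xi\mapsto a_{\xi(0)}(e)$ is a $3$-colouring of~$\sG_p$.
\item[\rm(ii)] If all ultrafilters on $\omega$ are principal and $\sH_p$ has a finite colouring, then $\Phi$ has a solution at $p$.
\item[\rm(iii)] If $\AD$ holds and $\sG_p$ has a finite colouring, then $\Phi$ has a solution at $p$.
\end{enumerate}
\end{theorem}

The proof uses a fact about Boolean algebras. Let $B$ be a Boolean algebra with $0\ne1$. A \emph{partition} is a finite set of pairwise disjoint nonzero elements of $B$, called \emph{cells}, whose join is $1$. We write $P\preceq Q$ if $Q$ refines $P$. This order is directed. If $P\preceq Q$, every cell of $Q$ lies below a unique cell of $P$, called its \emph{projection} to $P$.

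For a set $Y$, we regard $Y^P$ as a subset of $Y^Q$ by composing with the projection. The direct limit $Y[B]$ of the sets $Y^P$ is the set of $Y$-valued \emph{step functions}. Let $\sK_3[B]$ be the graph on $3[B]$ in which two step functions are adjacent iff they differ on every cell of a common partition.

\begin{proposition}\label{ultra}
If $\sK_3[B]$ has a finite colouring, then $B$ has an ultrafilter.
\end{proposition}

We postpone the proof to Sections \ref{s4} and \ref{s5}.

\begin{proof}[Proof of Theorem~\ref{red}]
(i) The point $e$ lies in every $D_p(w)$. So $v\mapsto a_v(e)$ is a colouring of $\sH_p$, and we compose it with the homomorphism $\xi\mapsto\xi(0)$.

(ii) Let $\mathcal A$ be the algebra of finitary subsets of $\Omega$, and let $\mathcal F$ be the filter in $\mathcal A$ generated by the sets $D_p(\vec x,l)$. This filter is proper, since otherwise $\sH_p$ would have loops. Put $B=\mathcal A/\mathcal F$. Each $a_v$ represents a vertex of $\sK_3[B]$, and every vertex is represented. Moreover, $a_v$ and $a_{v'}$ represent adjacent vertices iff $v\mathrel{\sH_p}v'$. Giving each vertex the least colour of a real which represents it, we obtain a finite colouring of $\sK_3[B]$.

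By Proposition~\ref{ultra}, $\mathcal F$ extends to an ultrafilter $\mathcal U$ of $\mathcal A$. For each place $\pi$, the sets $Z\subseteq\omega$ with $\{e:e(\pi)\in Z\}\in\mathcal U$ form an ultrafilter on $\omega$. It is principal, say at $e^*(\pi)$. Suppose that $D\in\mathcal F$ depends only on a finite set $J$ of places. The set $\{e:e\res J=e^*\res J\}$ belongs to $\mathcal U$, so it meets $D$, and hence $e^*\in D$. Thus $e^*$ defines a solution.

(iii) Let $c$ be a finite colouring of $\sG_p$. For a Turing degree $d$, let $\sigma(d)$ be the set of reals recursive in $d$. For each real $v$, the value $c_{\sigma(d)}(v)$ is constant on a cone of degrees $d$; call the constant $c^*(v)$. If $E_p(v,v',w)$, then Lemma~\ref{local}, applied to $\sigma(d)$ for a sufficiently high $d$, gives $c^*(v)\ne c^*(v')$. So $c^*$ is a finite colouring of $\sH_p$, and (ii) applies.
\end{proof}

\subsection{Applications}

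\begin{proof}[Proof of Theorem~\ref{complete}]
Let $A=\{p:\exists X\,\varphi(p,X)\}$. A real parameter can be absorbed into $p$, so we assume that $\varphi$ has none.

We first turn $\varphi$ into an equivalent Skolem formula. Put it in prenex form, and replace each number variable by a real variable evaluated at $0$. The matrix $\theta$ is now a Boolean combination of recursive clopen conditions and of formulas $v_j\in X$, where $v_1,\dots,v_r$ are variables. Replace $\theta$ by the equivalent formula
\[
\forall u_1\dots\forall u_r\,\exists w\;\Bigl[\ \theta'\ \vee\ \bigvee_{j=1}^r u_j(w(0))\ne v_j(w(0))\Bigr],
\]
where $\theta'$ has $u_j\in X$ in place of $v_j\in X$. Now $X$ is applied only to universally quantified variables. After adding dummy quantifiers we obtain a Skolem formula $\Phi$.

If $\Phi$ has a solution at $p$, then $p\in A$. Conversely, let $p\in A$, and choose $X$ by item~\ref{ad6} of Proposition~\ref{ad}. Uniformizing at the quantifiers $\exists y_0,\dots,\exists y_m$ in turn, we obtain a solution.

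By Theorem~\ref{red}, $\sG_p$ is $3$-colourable for $p\in A$ and has no finite colouring for $p\notin A$. By Lemma~\ref{product} the same holds for the graphs $\sG_p\times\sK_{\aleph_0}$. These are countably colourable, so they form the required family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{basis}]
The class $\bS^2_1$ has a universal set, so it contains a set $A$ whose complement is not $\bS^2_1$. Apply Theorem~\ref{complete} to $A$. If the corollary failed, then $p\notin A$ would be equivalent to the existence of a homomorphism from a member of $\mathcal B$ into the $p$-th graph. This is a $\bS^2_1$ condition, a contradiction.
\end{proof}

\section{The lists}\label{s4}

This section and the next prove Proposition~\ref{ultra}. Fix a $k$-colouring $c$ of $\sK_3[B]$, with $k$ finite. Here we attach short lists of cells to chains of partitions, and show that neighbouring chains have overlapping lists.

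Let $\T=\R/\Z$. Finite powers of $\T$ and of $[0,1]$ carry the maximum metric and Lebesgue probability measure. The space $\R^k$ carries the $\ell^1$ norm $\|\cdot\|$. We use Austin's theorem \cite[Theorem 1.1]{aus}, applied to each of the $k$ components.\footnote{The axiom of choice is not needed here: by approximation with rational piecewise linear functions, the statement is equivalent to an arithmetical one.}

\begin{proposition}\label{austin}
For all $\lambda,\eps>0$ there is an integer $q=q(k,\lambda,\eps)\ge1$ with the following property. If $Y$ is $\T$ or $[0,1]$, $J$ is finite, and $f:Y^J\to\R^k$ is $\lambda$-Lipschitz, then there is a continuous $h:Y^J\to\R^k$, depending on at most $q$ coordinates, with $\int\|f-h\|<\eps$.
\end{proposition}

\subsection{A Lipschitz map}

The maximum metrics on the groups $\T^P$ agree with each other and define an invariant metric $d$ on the group $\T[B]$. For $a\in\T[B]$, let $\rho(a)\in3[B]$ take the value $i$ where $a$ lies in the arc $[i/3,(i+1)/3)$. If $d(a+\frac12,b)<\frac16$, then the values of $a$ and $b$ are more than $\frac13$ apart on every cell, so $\rho(a)$ and $\rho(b)$ are adjacent. Hence the sets
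\[
A_j=\{a:c(\rho(a))=j\},\qquad j<k,
\]
satisfy $d(A_j+\frac12,A_j)\ge\frac16$. Put $\phi_j(a)=\max\{0,1-6\,d(a,A_j)\}$, with $\phi_j=0$ if $A_j$ is empty, and define
\[
F(a)=\bigl(\phi_j(a)-\phi_j(a+\tfrac12)\bigr)_{j<k}.
\]
If $a\in A_j$, the $j$-th component of $F(a)$ is $1$. So, with $\lambda=12k$,
\begin{equation}\label{odd}
F\text{ is $\lambda$-Lipschitz},\qquad F(a+\tfrac12)=-F(a),\qquad\|F(a)\|\ge1 .
\end{equation}

Let $U$ be a finite set, $g:\T^U\to\R^k$ a bounded Borel function, and $u\in U$. The \emph{influence} of $u$ on $g$ is
\[
I_u(g)=\int_{\T^U}\int_\T\|g(a)-g(a+\alpha1_u)\|\,d\alpha\,da ,
\]
where $\alpha1_u$ has the value $\alpha$ at $u$ and $0$ elsewhere. It vanishes if $g$ does not depend on the coordinate $u$. Also,
\begin{equation}\label{cont}
|I_u(g)-I_u(g')|\le2\int\|g-g'\|.
\end{equation}
Put $q=q(k,\lambda,\frac14)$ and $\tau=1/(5q)$.

\begin{lemma}\label{infl}
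Suppose that $g:\T^U\to\R^k$ has the three properties in \eqref{odd}. Then $\sum_uI_u(g)\le k\lambda$, and $I_u(g)>2\tau$ for at least one $u$.
\end{lemma}

\begin{proof}
Each component $g_j$ is $\lambda$-Lipschitz for the maximum metric. Therefore $\sum_u|\partial_ug_j|\le\lambda$ almost everywhere. Integration along the coordinate $u$ gives $I_u(g)\le\sum_j\int|\partial_ug_j|$, and the first assertion follows.

For the second, take $h$ with $\int\|g-h\|<\frac14$, depending only on a set $J$ of at most $q$ coordinates. We have $\int g=0$ by \eqref{odd}, so $\|\int h\|<\frac14$. Let $b$ range over the elements of $\T^U$ which vanish off $J$. Then $\int h(a+b)\,db=\int h$ for every $a$. Changing one coordinate at a time, and then using convexity of the norm, we get
\begin{align*}
\sum_{u\in J}I_u(g)&\ge\iint\|g(a)-g(a+b)\|\,db\,da
\ge\iint\|g(a)-h(a+b)\|\,db\,da-\tfrac14\\
&\ge\int\Bigl\|g(a)-\int h\Bigr\|\,da-\tfrac14\ \ge\ \tfrac12 .
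\end{align*}
Thus some $u$ has influence at least $1/(2q)>2\tau$.
\end{proof}

\subsection{Admissible lists}

Fix integers $s\ge k\lambda/(2\tau)$ and $m\ge2\lambda(s+1)/\tau$. Let $\Lambda$ be the set of vectors in $\{0,\frac1m,\dots,1\}^s$ with at least one entry equal to $1$. Put
\[
\eps=\frac{\tau}{2(s+1)|\Lambda|},\qquad\ell=|\Lambda|\cdot q(k,s\lambda,\eps).
\]

A \emph{chain} is a finite sequence $S=(P_1\preceq\dots\preceq P_r)$ of partitions; repetitions are allowed. Let $\Theta_S=\prod_i[0,1]^{P_i}$. For $\theta=(\theta_i)\in\Theta_S$ and $t\in[0,1]^r$ we write
\[
t\cdot\theta=\sum_it_i\theta_i\bmod1,
\]
which is an element of $\T[B]$.

Let $S=(P_1\preceq\dots\preceq P_s)$ have length $s$. A set $L\subseteq P_1$ is an \emph{admissible list} for $S$ if $|L|\le\ell$ and the following holds for every $t\in\Lambda$: there is a continuous $h:\Theta_S\to\R^k$ with
\[
\int\|F(t\cdot\theta)-h(\theta)\|\,d\theta<\eps ,
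\]
which depends only on the coordinates $\theta_i(x)$ with $x$ below a cell of $L$. The maps $\theta\mapsto F(t\cdot\theta)$ are $s\lambda$-Lipschitz. So by Proposition~\ref{austin} every chain of length $s$ has an admissible list.

\begin{lemma}\label{facet}
Let $S=(P_0\preceq\dots\preceq P_s)$ be a chain of length $s+1$. For each $i\le s$, let $L_i$ be an admissible list for the chain obtained by omitting $P_i$. Then the projections of $L_0,\dots,L_s$ to $P_0$ have a common element.
\end{lemma}

\begin{proof}
Write $U=P_0$, and let $\bar L_i\subseteq U$ be the projection of $L_i$. Let
\[
\Delta=\{t\in[0,1]^{s+1}:\max_it_i=1\}.
\]
For $t\in\Delta$ and $\theta\in\Theta_S$, define $g_{t,\theta}(a)=F(a+t\cdot\theta)$ for $a\in\T^U$. Lemma~\ref{infl} applies to all these functions.

\medskip
\emph{Step 1.} We find a point $\theta\in\Theta_S$ such that
\begin{equation}\label{face}
I_u(g_{t,\theta})<2\tau\quad\text{whenever }t\in\Delta,\ t_i=0,\text{ and }u\notin\bar L_i .
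\end{equation}

Consider first a pair $(i,t)$ such that $t\in\Delta$, $t_i=0$, and all entries of $t$ are multiples of $1/m$. There are $(s+1)|\Lambda|$ such pairs. Let $h$ be the approximation to $F(t\cdot\theta)$ provided by $L_i$, regarded as a function on $\Theta_S$. Choose $j$ with $t_j=1$. For $a\in\T^U\subseteq\T^{P_j}$, let $\theta^a$ be obtained from $\theta$ by replacing $\theta_j$ with the fractional part of $\theta_j+a$. Then:
\begin{itemize}
\item $g_{t,\theta}(a)=F(t\cdot\theta^a)$, because $t_j=1$;
\item for fixed $a$, the map $\theta\mapsto\theta^a$ preserves the measure;
\item $h(\theta^a)$ does not depend on $a(u)$ for $u\notin\bar L_i$.
\end{itemize}
Put $\delta_{i,t}(\theta)=\int\|g_{t,\theta}(a)-h(\theta^a)\|\,da$. The first two facts give $\int\delta_{i,t}(\theta)\,d\theta<\eps$. The third, together with \eqref{cont}, gives $I_u(g_{t,\theta})\le2\delta_{i,t}(\theta)$ for all $u\notin\bar L_i$. The sum of all the functions $\delta_{i,t}$ has integral less than $\tau/2$. So we can fix $\theta$ with $2\delta_{i,t}(\theta)<\tau$ for all the pairs $(i,t)$ under consideration.

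Now let $t\in\Delta$ be arbitrary with $t_i=0$. Round its entries down to multiples of $1/m$. The result $t'$ lies in $\Delta$ and has $t'_i=0$. The functions $g_{t,\theta}$ and $g_{t',\theta}$ differ everywhere by at most $\lambda(s+1)/m\le\tau/2$. Hence \eqref{face} follows from \eqref{cont}.

\medskip
\emph{Step 2.} For $u\in U$ let $O_u=\{t\in\Delta:I_u(g_{t,\theta})>2\tau\}$. These sets are open in $\Delta$. By Lemma~\ref{infl} they cover $\Delta$, and no point lies in more than $k\lambda/(2\tau)\le s$ of them.

Suppose that the sets $\bar L_i$ have no common element. For each $u$, let $i(u)$ be the least $i$ with $u\notin\bar L_i$, and put $V_i=\bigcup\{O_u:i(u)=i\}$. The open sets $V_0,\dots,V_s$ cover $\Delta$. By \eqref{face}, $V_i$ contains no point with $t_i=0$.

The map $t\mapsto t/\sum_it_i$ identifies $\Delta$ with the standard $s$-simplex and preserves zero coordinates. Under this identification, the face spanned by any set $I$ of vertices is covered by the sets $V_i$, $i\in I$. By the Knaster--Kuratowski--Mazurkiewicz theorem, in its version for open sets, some point lies in every $V_i$. This point lies in $s+1$ different sets $O_u$, a contradiction.
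\end{proof}

\section{The ultrafilter}\label{s5}

We now derive Proposition~\ref{ultra} from Lemma~\ref{facet}. Only finitely many choices are made at each step.

A \emph{marked chain} is a nonempty chain together with an admissible list $L(I)$ for the subsequence given by each $s$-element set $I$ of its indices. Its subsequences inherit the marking. It lies \emph{above} a partition $U$ if its first term refines $U$. In this case $L_U(I)$ denotes the projection of $L(I)$ to $U$, and the union of all the sets $L_U(I)$ is the \emph{trace} of the chain on $U$.

\subsection{Lists far apart}

\begin{lemma}\label{ramsey}
There is an integer $R>s$ such that every marked chain of length $R$ above a partition $U$ has $s$-element sets of indices $I,I'$ with $\max I<\min I'$ and $L_U(I)\cap L_U(I')\ne\emptyset$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, choose $R$ so that every colouring of the $(s+1)$-element subsets of an $R$-element set in $\ell^{s+1}$ colours has a homogeneous set of size $2s+2$.

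Given a marked chain of length $R$, enumerate each set $L_U(I)$. For a set of indices $J=\{j_0<\dots<j_s\}$, Lemma~\ref{facet} provides a cell $u(J)\in U$ which lies in $L_U(J\setminus\{j_i\})$ for all $i\le s$. Colour $J$ by the sequence of the positions of $u(J)$ in these $s+1$ enumerations, and take a homogeneous set of size $2s+2$.

Inside this set, $u(J)$ is determined by $J\setminus\{j_i\}$ for each fixed $i$. So $u(J)$ does not change when one element of $J$ is moved without passing the others. Such moves connect every $J$ with the first $s+1$ elements of the homogeneous set. Hence $u(J)$ is constant there. In particular, it has the same value on the lower and the upper half. Take $I$ in the lower half and $I'$ in the upper half.
\end{proof}

Put $b=\ell\binom Rs$. We define by induction when a marked chain above $U$ is \emph{$r$-good over $U$}.
\begin{itemize}
\item It is $0$-good if it has length $1$.
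\item It is $(r+1)$-good if it consists of one term, its \emph{head}, followed by $b+1$ consecutive blocks which are $r$-good over $U$ and have pairwise disjoint traces on $U$.
\end{itemize}
The length of an $r$-good chain depends only on $r$. So its traces have size at most a number $M_r\ge1$ which does not depend on the chain. If $U\preceq U'$ and a chain above $U'$ is $r$-good over $U$, then it is $r$-good over $U'$, since sets with disjoint projections are disjoint.

\begin{lemma}\label{nogood}
No marked chain is $R$-good over any partition $U$.
\end{lemma}

\begin{proof}
Suppose that $S_1$ is such a chain. We choose nested blocks $S_1\supseteq S_2\supseteq\dots\supseteq S_R$, where $S_j$ is $(R-j+1)$-good. Let $i_j$ denote the index of the head of $S_j$. Once $S_j$ is chosen, the union of the sets $L_U(I)$ with $I\subseteq\{i_1,\dots,i_j\}$ has at most $b$ elements. Therefore one of the $b+1$ blocks of $S_j$ has a trace disjoint from this union. Take it as $S_{j+1}$.

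All the indices $i_{j+1},\dots,i_R$ lie in $S_{j+1}$. Hence the marked chain with the indices $i_1<\dots<i_R$ contradicts Lemma~\ref{ramsey}.
\end{proof}

\subsection{Proof of Proposition~\ref{ultra}}

Call a family of marked chains \emph{cofinal} if it has a member above every partition. The partitions form a directed set. So whenever a cofinal family is divided into finitely many parts, one of the parts is cofinal.

Say that $r$ is \emph{attained at $U$} if the chains which are $r$-good over $U$ form a cofinal family. The number $0$ is attained at every $U$, and $R$ is attained nowhere by Lemma~\ref{nogood}. Fix $r$ and $U_0$ such that $r$ is attained at $U_0$ and $r+1$ is attained nowhere. Write $M=M_r$.

For $U\succeq U_0$, let $\cH(U)$ be the family of those $A\subseteq U$ for which the chains above $U$ that are $r$-good over $U_0$ and have trace $A$ on $U$ form a cofinal family. We claim the following.
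\begin{enumerate}
\item[(H1)] $\cH(U)$ is nonempty, and its members have at most $M$ elements.
\item[(H2)] If $U\preceq U'$, the members of $\cH(U)$ are exactly the projections of the members of $\cH(U')$.
\item[(H3)] There is no sequence $A_0,\dots,A_b$ of pairwise disjoint members of $\cH(U)$. In particular $\emptyset\notin\cH(U)$.
\end{enumerate}
The first two assertions follow by dividing a cofinal family according to the trace on $U$ or on $U'$. For (H3), suppose that such a sequence exists, and let $V\succeq U$. Start with $V$ as the head. Append $r$-good chains with the traces $A_0,\dots,A_b$, each lying above the last term written so far, and mark the remaining subsequences arbitrarily. The result is $(r+1)$-good over $U$ and lies above $V$. Thus $r+1$ is attained at $U$, contrary to the choice of $r$.

A \emph{transversal} in $U$ is a subset of $U$ which meets every member of $\cH(U)$. Let $\nu(U)$ be the least size of a transversal. The union of a maximal disjoint subfamily of $\cH(U)$ is a transversal, so $1\le\nu(U)\le bM$. By (H2), transversals project to transversals. Hence $\nu(U)$ is nondecreasing in $U$, and it has a constant value $\nu$ for all $U$ above some $U_1$.

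For $U\succeq U_1$, let $Z(U)$ be the union of all transversals of size $\nu$. Each of them can be built in $\nu$ steps: take the first member of $\cH(U)$, in a fixed enumeration, which has not yet been met, and select one of its elements. So there are at most $M^\nu$ such transversals, and
\[
1\le|Z(U)|\le\nu M^\nu .
\]
Moreover, $Z(U')$ projects into $Z(U)$ whenever $U_1\preceq U\preceq U'$.

For fixed $U$, the projections of the sets $Z(U')$ to $U$ therefore decrease as $U'$ gets finer, and they stabilize at a nonempty set $Y(U)$. Clearly $Y(U')$ projects \emph{onto} $Y(U)$ when $U\preceq U'$. The sizes of these sets are bounded, so the projections between them are bijections above some $U_2$. Fix a cell in $Y(U_2)$. For $U\succeq U_2$, let $y_U$ be the unique cell of $Y(U)$ below it. The cells $y_U$ decrease under refinement, and
\[
\{x\in B:y_U\le x\text{ for some }U\succeq U_2\}
\]
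is an ultrafilter of $B$. This proves Proposition~\ref{ultra} and completes the proof of Theorem~\ref{red}.\qed

\section{Projective colourings}\label{s6}

This section proves Theorems \ref{gap}, \ref{main}, and~\ref{solo}. The conclusion of Theorem~\ref{gap} is absolute between the universe and $\LR$. In the first three subsections we therefore work in $\ZF+\DC+\AD$.

\subsection{The upper bound}

Let $\psi(x,y)$ be a $\Pi^1_n$ formula in normal form. It has $n$ alternating real quantifiers, followed by a matrix which is $\Pi^0_1$ for even $n$ and $\Sigma^0_1$ for odd $n$. In the odd case, replace the number quantifier of the matrix by a real quantifier. Then $\forall x_0\,\exists y_0\,\psi(x_0,y_0)$ becomes a Skolem formula $\Phi_\psi$ in which $p$ and $X$ do not occur. We write $\sH_\psi$ and $\sG_\psi$ for the associated relation and graph. The graph $\sG_\psi$ is arithmetical and locally countable.

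\begin{lemma}\label{upper}
Suppose that there is a $\Delta^1_{n+1}$ function $f_0$ such that $\psi(x,f_0(x))$ holds for all $x$. Then $\sG_\psi$ has a $\Delta^1_{n+1}$ colouring in three colours.
\end{lemma}

\begin{proof}
Let $n'$ be the even member of $\{n,n+1\}$. For $i\ge1$, let $R_i(x_0,y_0,\dots,x_i,y_i)$ be the relation defined by the part of $\Phi_\psi$ which follows $\exists y_i$. Both $R_i$ and $\exists y_i\,R_i$ are $\Sigma^1_{n-1}$ if $n>1$, and arithmetical if $n=1$. So the relation $R_i\vee\neg\exists y_i\,R_i$ is $\Delta^1_{n'}$. By item~\ref{ad4} of Proposition~\ref{ad}, it is uniformized in the variable $y_i$ by a total $\Sigma^1_{n'}$ function, which is then $\Delta^1_{n'}$.

Composing these functions with $f_0$ and with each other, we obtain a solution of $\Phi_\psi$ which consists of $\Delta^1_{n+1}$ functions. The colouring in Theorem~\ref{red}(i) reads finitely many values of these functions, at places computed from the vertex. Hence it is $\Delta^1_{n+1}$.
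\end{proof}

To prove Theorem~\ref{gap}, it remains to find $\psi$ which satisfies the hypothesis of the lemma and for which $\sG_\psi$ has no finite $\bD^1_n$ colouring.

\subsection{Odd levels}

Let $n$ be odd. Fix a finite part $\Gamma$ of $\ZF+\DC+\AD$ which proves the following: Theorem~\ref{red}(iii), the existence of $\cN$ and of all projective sets and colourings, and Mostowski's collapsing lemma. Theorem~\ref{red} is a single statement about all Skolem formulas, so $\Gamma$ can be fixed before $\psi$ is defined. Let $\psi(x,y)$ say:
\begin{quote}
$y$ codes a countable transitive $\Sigma^1_n$-correct model of $\Gamma$ which contains~$x$.
\end{quote}
This relation is $\Pi^1_n$. Indeed, coding a transitive model of $\Gamma$ which contains $x$ is a $\Pi^1_1$ condition. By induction on $j\le n$, correctness is equivalent to the requirement that every $\Pi^1_j$ statement, $j\le n$, which holds in the model is true. This requirement is $\Pi^1_n$. We take $\psi$ in normal form.

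For every $x$ there is $y$ with $\psi(x,y)$. To see this, reflect $\Gamma$ to a level $\mathrm V_\alpha$ with $\alpha>\omega+\omega$. Use $\DC$ to find a countable elementary submodel containing $x$, and collapse it. Since $n+1$ is even, uniformization now gives the function $f_0$ required in Lemma~\ref{upper}.

Suppose that $\sG_\psi$ has a finite colouring whose classes are defined by $\Sigma^1_n$ formulas with a real parameter $z$. Let $M$ be a countable transitive $\Sigma^1_n$-correct model of $\Gamma$ containing $z$, of least possible rank. By correctness, the same formulas define in $M$ the restriction of the colouring to $M$. Since $\sG_\psi$ is arithmetical, $M$ satisfies that $\sG_\psi$ has a finite colouring.

By Theorem~\ref{red}(iii) in $M$, the formula $\Phi_\psi$ has a solution there. In particular there is $y\in M$ such that $\psi(z,y)$ holds in $M$. By correctness $\psi(z,y)$ is true. So $y$ codes a countable transitive $\Sigma^1_n$-correct model $M'$ of $\Gamma$ containing $z$. The collapsing lemma in $M$ gives $M'\in M$, which contradicts the minimality of $M$.

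\subsection{Even levels}

Let $n$ be even, and let $\psi(x,y)$ be a $\Pi^1_n$ formula in normal form which says that $y\notin C_n(x)$. Its sections are co-countable. So item~\ref{ad5} of Proposition~\ref{ad}, at the level $n+1$, gives the function $f_0$ required in Lemma~\ref{upper}.

Suppose that $\sG_\psi$ has a finite colouring $c$, with classes defined by $\Sigma^1_n$ formulas $\varphi_\gamma(\xi,z)$. Take the tree $T$ of Proposition~\ref{hk}, and put $N=\rL[T,z]$. By item~\ref{ad3} of Proposition~\ref{ad}, there is a countable ordinal $\kappa$ which is inaccessible in $N$, and there is a filter $g$ which is $\mathrm{Col}(\omega,{<}\kappa)$-generic over $N$. The set
\[
\sigma=\cN\cap N[g]
\]
is countable, so the function $c_\sigma$ is defined.

\begin{lemma}\label{inside}
The function $c_\sigma$ belongs to $N[g]$ and is definable there from $z$.
\end{lemma}

\begin{proof}
Let $Q$ be the forcing of all finite partial functions from $\Z$ to $\sigma$. It is definable in $N[g]$. By item~\ref{ad3} of Proposition~\ref{ad}, only countably many subsets of $Q$ lie in $N[g]$. Hence the sequences $\xi$ which are $Q$-generic over $N[g]$ form a comeagre subset of $\sigma^\Z$.

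For such $\xi$, the model $N[g][\xi]$ contains $T$, so it is $\Sigma^1_n$-correct by Lemma~\ref{correct}. Thus $c(\xi)=\gamma$ iff some condition $u\subseteq\xi$ forces $\varphi_\gamma(\dot\xi,z)$ over $N[g]$. It follows that $c_\sigma(v)$ is the least $\gamma$ for which some $u\in Q$ with $u(0)=v$ forces $\varphi_\gamma(\dot\xi,z)$. This is a definition in $N[g]$.
\end{proof}

Let $W\subseteq N[g]$ be the model of Proposition~\ref{sol}. Its set of reals is $\sigma$, and $c_\sigma\in W$ by Lemma~\ref{inside}. By Lemma~\ref{local}, $c_\sigma$ is a finite colouring of $\sH_\psi$ as computed in $W$. The model $W$ satisfies $\ZF+\DC$. All its sets of reals have the Baire property, so all its ultrafilters on $\omega$ are principal. Therefore Theorem~\ref{red}(ii) applies in $W$.

We obtain a function $f\in W$ such that $\psi(x,f(x))$ holds in $W$ for all $x\in\sigma$. The model $W$ has the same reals as the $\Sigma^1_n$-correct model $N[g]$. Hence
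\[
f(x)\notin C_n(x)\quad\text{for all }x\in\sigma .
\]
On the other hand, $f$ is ordinal definable in $N[g]$ from a real $a\in\sigma$, and we may assume that $z$ is recursive in $a$. Then $f(a)$ is also ordinal definable from $a$ in $N[g]$. By Propositions \ref{sol} and~\ref{hk},
\[
f(a)\in\cN\cap N[a]=\cN\cap\rL[T,a]=C_n(a).
\]
This contradiction completes the proof of Theorem~\ref{gap}.\qed

\subsection{Proof of Theorem~\ref{main}}

Let $\sG$ be a Borel graph with $\chi_\infty(\sG)\le2$. A $2$-colouring in $\LR$ pulls back along a continuous homomorphism to a Baire measurable one. So $\chi_1(\sG)\le2$ by Theorem~\ref{known}(II). All the numbers then equal $2$ if $\sG$ has an edge, and $1$ otherwise. This proves that the condition of the theorem is necessary.

Constant sequences are realized by complete graphs. Suppose that $k_\infty\ge3$. Let $\sG^n$ be the graph given by Theorem~\ref{gap} for $n$. Let $\sG$ be the disjoint union of $\sK_{k_\infty}$ and of the graphs
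\[
\sG^n\times\sK_{k_n},\qquad n\ge1 .
\]
It is Borel and locally countable.

Fix $m\ge1$. For $n\ge m$, colour the $n$-th summand by its second coordinate, using $k_n\le k_m$ colours. For each of the finitely many $n<m$, use the $\Delta^1_{n+1}$ colouring of $\sG^n$ in three colours. Together with a colouring of $\sK_{k_\infty}$, this shows that $\chi_m(\sG)\le k_m$. A $\bD^1_m$ colouring with fewer than $k_m$ colours would give a finite $\bD^1_m$ colouring of $\sG^m$ by Lemma~\ref{product}. Thus $\chi_m(\sG)=k_m$.

Finally, countable choice in $\LR$ gives there a sequence of $3$-colourings of all the graphs $\sG^n$. So $\chi_\infty(\sG)\le k_\infty$, and the summand $\sK_{k_\infty}$ gives equality.\qed

\subsection{Proof of Theorem~\ref{solo}}

We argue in the Solovay model over $\rL$. Let $c$ be a real-ordinal definable $k$-colouring of $\sG$. By the Lusin--Novikov theorem there are Borel functions $\beta_i$, $i\in\omega$, such that $\{\beta_i(x):i\in\omega\}$ is the connected component of $x$ for every vertex $x$. We may assume that the vertices are reals. Choose a real $z$ which codes $\sG$ and these functions, and from which $c$ is ordinal definable.

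Let $C$ be a component, and let $Y$ be the transitive closure of $\{z,C\}$. Then $\rL(Y)=\rL[z,x]$ for every $x\in C$. By Proposition~\ref{sol}, the universe is an extension of this model by the homogeneous Levy collapse. So $c\res C$ is definable in $\rL(Y)$ from $z$, $C$, and ordinals. By reflection it is definable from such parameters over some level $\rL_\alpha(Y)$. Since $Y$ is countable, we can collapse a countable elementary submodel which includes $Y$ and the parameters. Thus $\alpha$ may be taken countable.

For each component $C$, take the least $\alpha$ such that \emph{some} $k$-colouring of $\sG\res C$ is definable over $\rL_\alpha(Y)$ from $z$, $C$, and ordinals. Then take the colouring with the least such definition. The choice depends only on $C$, so these colourings together form a $k$-colouring $c'$ of $\sG$. The relation $c'(x)=\gamma$ is $\Sigma_1$ in the parameter $z$ over the hereditarily countable sets, hence $\Sigma^1_2(z)$. The classes of $c'$ form a finite partition, so they are $\bD^1_2$.\qed

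\end{document}
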